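# A short proof of the Lahiri–Robinson central limit theorem for spatial linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri and Robinson found the limit law of the sum of a linear random field over an inflated region of general shape. Their result covers short-range dependence, long-range dependence, and negative dependence with and without edge effects. We prove all of it by one short argument. The coefficients are cut at a fixed fraction of the size of the region. The far part converges because convolution is continuous, and the near part is controlled by the triangle inequality. The argument also weakens the hypothesis on the boundary.

## 1. The theorem

Let $\varepsilon(i)$, $i\in\mathbb Z^d$, be independent, with mean 0, variance 1 and uniformly integrable squares. For a real array $\alpha\in\ell^2(\mathbb Z^d)$ put
$$Z(j)=\mu+\sum_i\alpha(j-i)\varepsilon(i).$$
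When $\alpha\in\ell^1$, write $A=\sum_k\alpha(k)$.

Let $R\subset\mathbb R^d$ be a nonempty bounded open set with $\operatorname{vol}(\partial R)=0$. Throughout, $t$ tends to infinity along a given sequence, and dependence on $t$ is often suppressed. Put
$$D=tR\cap\mathbb Z^d,\qquad \chi=1_D,\qquad \theta(i)=\sum_k\alpha(k)\chi(i+k).$$
The centred sum over $D$ is
$$X=\sum_{j\in D}(Z(j)-\mu)=\sum_i\theta(i)\varepsilon(i).$$

Let $|\cdot|$ be the Euclidean norm and $\lfloor\cdot\rfloor$ the coordinatewise floor. Define
$$\gamma(r)=\max_{|y|=r}|\alpha(\lfloor y\rfloor)|,\qquad m(r)=\operatorname{vol}\{x:\operatorname{dist}(x,\partial R)\le r\}.$$
We use the following hypotheses.

**(C1)** $\gamma(r)=r^{-\beta}L(r)$, where $\beta>d/2$ and $L$ is slowly varying at infinity.

Set $(b,\kappa)=(2,0)$ if $\beta<d$, and $(b,\kappa)=(1,1)$ if $\beta>d$. These symbols are not needed when $\beta=d$.

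**(C2)** The functions $g_t(y)=\alpha(\lfloor ty\rfloor)/\gamma(t)$ converge to a function $g$ in $L^b(\{|y|\ge\delta\})$, for every $\delta>0$.

**(B$_\rho$)** $m(r)=O(r^\rho)$ as $r\downarrow0$. Here $0<\rho\le1$.

**(EE)** For some $\sigma_E^2\in[0,\infty)$, the quantity $e(\delta)=\limsup_t|E_t(\delta)-\sigma_E^2|$ tends to 0 as $\delta\downarrow0$, where
$$E_t(\delta)=t^{1-d}\sum_{i:\ \operatorname{dist}(i,\,t\partial R)\le\delta t}\theta(i)^2 .$$

Finally, put
$$s_t=t^{3d/2}\gamma(t),\qquad q_t=\frac{s_t^2}{t^{d-1}}=t^{2d+1-2\beta}L(t)^2,$$
$$G(x)=\int g(y)\,[1_R(x+y)-\kappa1_R(x)]\,dy .\tag{1}$$
Under (C1) and (C2) this integral converges absolutely for $x\notin\partial R$; see §3.3.

**Theorem.**

**(S)** If $\alpha\in\ell^1$, then $X/|D|^{1/2}\Rightarrow\mathcal N(0,A^2)$.

**(P)** Assume (C1), (C2) and $d/2<\beta<d$. Then $G\in L^2$ and $X/s_t\Rightarrow\mathcal N(0,\|G\|_2^2)$.

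**(N)** Assume (C1), (C2), (B$_\rho$), $A=0$ and $d<\beta<d+\rho/2$. Then $G\in L^2$ and $X/s_t\Rightarrow\mathcal N(0,\|G\|_2^2)$.

**(E)** Assume (C1), (EE), $d\ge2$, $A=0$, $\beta\ge d+\frac12$ and $q_t\to q\in[0,\infty]$.

1. If $q=0$, then $X/t^{(d-1)/2}\Rightarrow\mathcal N(0,\sigma_E^2)$.
2. If $0<q<\infty$ and (C2) holds, then $G\in L^2$ and $X/t^{(d-1)/2}\Rightarrow\mathcal N(0,\sigma_E^2+q\|G\|_2^2)$.
3. If $q=\infty$ and (C2) holds, then $G\in L^2$ and $X/s_t\Rightarrow\mathcal N(0,\|G\|_2^2)$.

This contains all five theorems in Sections 3–5 of Lahiri and Robinson [LR]. For $\kappa=0$, our $G$ is their $G_\infty$. For $\kappa=1$, it equals their $G^\dagger_\infty$ outside $\overline R$ and $-G^\dagger_\infty$ in $R$, so the variances agree.

| In [LR] | Here |
|---|---|
| Theorem 3.2 | (P) |
| Theorem 4.1 | (N) with $\rho=1$; (B$_1$) is the case $f\equiv1$ of their condition (C.3) |
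| Theorems 4.3 and 4.4(i) | (E1) |
| Theorem 4.4(ii)(a) and (b) | (E2) and (E3) |
| Theorem 5.1 | (S); their assumption $\int_0^\infty r^{d-1}\gamma(r)\,dr<\infty$ gives $\alpha\in\ell^1$ by (5) below |

## 2. Previous work, and what is new

The only proof I know in this generality is that of [LR]. It treats the regimes separately. It uses slowly shrinking cut-offs, partitions of the lattice into interior, exterior and boundary zones, and estimates of triple integrals over cubical approximations of translates of $R$. Details are omitted at the critical exponent $\beta=d+\frac12$.

The reduction to Lindeberg's theorem goes back to Ibragimov; see [IL], and Mallik and Woodroofe [MW] for fields. For i.i.d. innovations, case (S) also falls under the results of El Machkouri, Volný and Wu [EVW]. The real work lies in the variance asymptotics for the other cases.

Pilipauskaitė and Surgailis [PS1] and Surgailis [Su] obtain such asymptotics, and much more about anisotropic scaling, for rectangles in $\mathbb Z^2$. Their coefficients have pointwise pure-power asymptotics, and [Su] excludes the critical exponent. The later paper [PS2] works in all dimensions. As I recall it, it treats general test functions, again for pointwise pure-power asymptotics, and under negative dependence it uses an integrated $L^2$ modulus of continuity of the test function. The same idea underlies (11) below.

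Some other ingredients are also borrowed. Proving $L^2$ convergence of rescaled step functions is standard in this literature. Both the cut of $\alpha$ in case (P) and the use of $A=0$ to pass to the complement of the region appear in [LR].

**What is new** is a single short proof of the full theorem. It rests on two observations.

* Lattice convolution converges to continuous convolution when one factor converges in $L^1$ and the other in $L^2$ (Lemma 2). The discretised indicator of $R$ converges in both spaces, so either form of (C2) is exactly what is needed. This one lemma handles the discretisation errors, for any region with null boundary and with no regularity of $g$.
* The remainder is a weighted sum of the arrays $\chi(\cdot+k)-\kappa\chi$ with $|k|\le\delta t$. Their norms give (P) and (N) in the same line, and their supports give (E). No pointwise estimate of $\theta$ in terms of the distance to the boundary is needed.

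The proof also gives more than [LR] states. Their (C.3) is replaced by (B$_\rho$), which admits fractal boundaries. In (E2) and (E3), square integrability of $G$ becomes a conclusion instead of a hypothesis. Section 4, which the proof does not use, verifies (EE) for convex regions when $\beta>d+\frac12$ and computes its constant.

Apart from basic integration theory, we use Lindeberg's theorem and the following form of **Karamata's theorem** [BGT, Propositions 1.5.8 and 1.5.10]. Let $f\ge0$ be measurable, bounded on bounded intervals, and regularly varying of index $p$. As $r\to\infty$,
$$\int_0^r f\sim\frac{rf(r)}{p+1}\quad(p>-1),\qquad \int_r^\infty f\sim\frac{rf(r)}{-p-1}\quad(p<-1).$$
No result of [LR] is used.

## 3. Proof

Constants $C$ do not depend on $t$, $k$ or $\delta$. Write $x_t=\lfloor tx\rfloor/t$, so that $|x_t-x|\le\sqrt d/t$. For an array $a$ on $\mathbb Z^d$, define the step function
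$$U_ta(x)=a(\lfloor tx\rfloor).$$
Then $\|U_ta\|_p=t^{-d/p}\|a\|_p$.

The function $U_t\chi(x)=1_R(x_t)$ tends to $1_R(x)$ for $x\notin\partial R$, and its support stays bounded. By dominated convergence,
$$U_t\chi\to1_R\ \text{ in }L^1\text{ and in }L^2,\qquad |D|\sim t^d\operatorname{vol}(R).\tag{2}$$

### 3.1. Only the variance matters

**Lemma 1.** If $\|c_t\|_2^2\to v<\infty$ and $\|c_t\|_\infty\to0$, then $\sum_ic_t(i)\varepsilon(i)\Rightarrow\mathcal N(0,v)$.

*Proof.* If $v=0$, use Chebyshev's inequality. Otherwise, make each sum finite by discarding a tail of variance $o(1)$. The Lindeberg sum at level $\eta>0$ is at most
$$\|c_t\|_2^2\,\sup_i\mathbb E\big[\varepsilon(i)^2;\ |\varepsilon(i)|>\eta/\|c_t\|_\infty\big].$$
This tends to 0 by uniform integrability. ∎

We apply the lemma to $\theta$ divided by the stated normalisation. In case (P),
$$\|\theta\|_\infty\le\|\alpha\|_2|D|^{1/2}=O(t^{d/2})=o(s_t).$$
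In all other cases $\|\theta\|_\infty\le\|\alpha\|_1<\infty$, and the normalisation tends to infinity. For (N), this is because $3d-2\beta>d-\rho\ge0$.

It therefore remains to find the asymptotics of $\|\theta\|_2^2$.

### 3.2. Translates of the region, and case (S)

A segment joining a point of a set to a point of its complement meets the boundary. Hence
$$\chi(i+k)=\chi(i)\quad\text{whenever }\operatorname{dist}(i,t\partial R)>|k|,\tag{3}$$
and likewise $1_R(x+y)=1_R(x)$ whenever $\operatorname{dist}(x,\partial R)>|y|$. Counting lattice points by the volumes of their unit cubes, we get
$$\|\chi(\cdot+k)-\chi\|_2^2\le t^d\,m\Big(\frac{|k|+\sqrt d}{t}\Big),\qquad \|1_R(\cdot+y)-1_R\|_2^2\le m(|y|).\tag{4}$$

Since $\partial R$ is compact and null, $m(r)\to0$ as $r\downarrow0$. If $\alpha\in\ell^1$, then
$$\frac{\|\theta-A\chi\|_2}{|D|^{1/2}}\le\sum_k|\alpha(k)|\,\frac{\|\chi(\cdot+k)-\chi\|_2}{|D|^{1/2}}\longrightarrow0,$$
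because each ratio on the right is at most 2 and tends to 0 by (2) and (4). Thus $\|\theta\|_2^2/|D|\to A^2$. **This proves (S).**

### 3.3. The coefficients

By definition, $\gamma$ is bounded and measurable, and
$$|\alpha(\lfloor y\rfloor)|\le\gamma(|y|).\tag{5}$$
From now on assume (C1). Write sums as integrals over unit cubes, and apply (5) and Karamata's theorem. For fixed $h\ge0$ and large $r$, with the convention $0^0=1$,
$$\sum_{|k|\le r}|k|^h|\alpha(k)|\le C\int_0^{2r}(u+\sqrt d)^hu^{d-1}\gamma(u)\,du\le Cr^{d+h}\gamma(r)\quad\text{if }\beta<d+h,\tag{6}$$
$$\sum_{|k|>r}|\alpha(k)|\le C\int_{r/2}^\infty u^{d-1}\gamma(u)\,du\le Cr^d\gamma(r)\quad\text{if }\beta>d.\tag{7}$$

Also by (5), $|g_t(y)|\le\gamma(t|y|)/\gamma(t)\to|y|^{-\beta}$. Under (C2), passing to an almost everywhere convergent subsequence gives
$$|g(y)|\le|y|^{-\beta}\quad\text{a.e.}\tag{8}$$
If $\beta<d$, the integral (1) therefore converges absolutely for every $x$. If $\beta>d$, it does so for $x\notin\partial R$, since the bracket vanishes for small $y$.

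### 3.4. Convolution passes to the limit

For arrays and for functions, write
$$(a\star c)(i)=\sum_ka(k)c(i+k),\qquad (u\star v)(x)=\int u(y)v(x+y)\,dy.$$

**Lemma 2.** Suppose $U_ta_t\to u$ and $U_tc_t\to v$, one in $L^1$ and the other in $L^2$. Then $t^{-d}U_t(a_t\star c_t)\to u\star v$ in $L^2$.

*Proof.* Put $u_t=U_ta_t$ and $v_t=U_tc_t$. We have the exact identity
$$t^{-d}U_t(a_t\star c_t)(x)=\int u_t(y)\,v_t(x+y_t)\,dy.$$
Suppose first that $u_t\to u$ in $L^1$ and $v_t\to v$ in $L^2$. By Minkowski's inequality, the $L^2$ distance from this function to $u\star v$ is at most
$$\|u_t-u\|_1\|v_t\|_2+\|u\|_1\|v_t-v\|_2+\|u\|_1\sup_{|z|\le\sqrt d/t}\|v(\cdot+z)-v\|_2.$$
This tends to 0, since translation is continuous in $L^2$.

Exchanging the two factors of $\star$ reflects the result through the origin. Reflection preserves the convergence, since for any array $w$ and almost every $x$,
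$$w(-\lfloor tx\rfloor)=(U_tw)\big(-x+(1,\dots,1)/t\big).$$
This gives the other case. ∎

### 3.5. The cut

In (P), (N) and (E), either $\kappa=0$ or $A=0$. So in all three cases
$$\theta=\sum_k\alpha(k)\Delta_k,\qquad\text{where }\ \Delta_k=\chi(\cdot+k)-\kappa\chi .$$
Fix $\delta\in(0,1)$. Put $\alpha^\delta(k)=\alpha(k)1_{\{|k|>\delta t\}}$ and $g^\delta(y)=g(y)1_{\{|y|>\delta\}}$. The far parts of $\theta$ and $G$ are
$$\theta^\delta=\sum_{|k|>\delta t}\alpha(k)\Delta_k=\alpha^\delta\star\chi-\kappa\Big(\sum_k\alpha^\delta(k)\Big)\chi,$$
$$G^\delta=g^\delta\star1_R-\kappa\Big(\int g^\delta\Big)1_R .$$
The terms containing $\kappa$ are absent when $\kappa=0$.

Assume (C2). By (C2) and dominated convergence,
$$U_t\alpha^\delta(y)/\gamma(t)=g_t(y)1_{\{|y_t|>\delta\}}\longrightarrow g^\delta(y)\quad\text{in }L^b.$$
When $\kappa=1$ we have $b=1$, so integration also gives $t^{-d}\gamma(t)^{-1}\sum_k\alpha^\delta(k)\to\int g^\delta$. Lemma 2 and (2) now yield
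$$\frac{U_t\theta^\delta}{t^d\gamma(t)}\to G^\delta\ \text{ in }L^2,\qquad\text{and hence}\qquad\frac{\|\theta^\delta\|_2}{s_t}\to\|G^\delta\|_2 .\tag{9}$$

### 3.6. Cases (P) and (N)

Put $h=0$ in case (P) and $h=\rho/2$ in case (N). In both cases $d+h-\beta>0$, and
$$\|\Delta_k\|_2\le Ct^{d/2}(|k|/t)^h\quad(|k|\le t),\qquad \|1_R(\cdot+y)-\kappa1_R\|_2\le C|y|^h\quad(|y|\le1).$$
In (P) these bounds follow from (2). In (N) they follow from (4) and (B$_\rho$), together with $\Delta_0=0$.

The triangle inequality and (6) give
$$\limsup_t\frac{\|\theta-\theta^\delta\|_2}{s_t}\le C\limsup_t\frac{t^{d/2-h}(\delta t)^{d+h}\gamma(\delta t)}{t^{3d/2}\gamma(t)}=C\delta^{d+h-\beta}.\tag{10}$$
Minkowski's inequality and (8) give
$$\|G-G^\delta\|_2\le C\int_{|y|\le\delta}|y|^{h-\beta}\,dy\le C\delta^{d+h-\beta}.\tag{11}$$
In particular $G\in L^2$. Combining (9), (10) and (11), and letting $\delta\downarrow0$, we obtain $\|\theta\|_2/s_t\to\|G\|_2$. **This proves (P) and (N).**

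### 3.7. Case (E)

Here $\kappa=1$. By (3), $\theta(i)=\theta^\delta(i)$ whenever $\operatorname{dist}(i,t\partial R)>\delta t$. Therefore
$$t^{1-d}\|\theta\|_2^2=E_t(\delta)+q_tF_t(\delta),\qquad F_t(\delta)=s_t^{-2}\sum_{i:\ \operatorname{dist}(i,\,t\partial R)>\delta t}\theta^\delta(i)^2.\tag{12}$$

**(E1).** For fixed $\delta$, (7) gives
$$\|\theta^\delta\|_2\le2|D|^{1/2}\|\alpha^\delta\|_1=O(s_t),$$
so $F_t(\delta)$ is bounded in $t$. Since $q_t\to0$, (12) shows that
$$\limsup_t\big|t^{1-d}\|\theta\|_2^2-\sigma_E^2\big|\le e(\delta).$$
Let $\delta\downarrow0$.

In the other two cases (C2) holds. Consider only those $\delta$ for which $\{x:\operatorname{dist}(x,\partial R)=\delta\}$ is null. This excludes at most countably many values. The indicator of $\{\operatorname{dist}(x_t,\partial R)>\delta\}$ then converges almost everywhere to that of $\{\operatorname{dist}(x,\partial R)>\delta\}$, and on the latter set $G^\delta=G$. So (9) gives
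$$F_t(\delta)=\int_{\operatorname{dist}(x_t,\partial R)>\delta}\Big(\frac{U_t\theta^\delta(x)}{t^d\gamma(t)}\Big)^2dx\ \longrightarrow\ I(\delta):=\int_{\operatorname{dist}(x,\partial R)>\delta}G(x)^2\,dx<\infty .$$
By monotone convergence, $I(\delta)\uparrow\|G\|_2^2$ as $\delta\downarrow0$.

**(E2).** By (12),
$$\limsup_t\big|t^{1-d}\|\theta\|_2^2-\sigma_E^2-qI(\delta)\big|\le e(\delta).$$
Comparing two values of $\delta$ gives $q|I(\delta)-I(\delta')|\le e(\delta)+e(\delta')$, so $\|G\|_2<\infty$. Letting $\delta\downarrow0$ gives $t^{1-d}\|\theta\|_2^2\to\sigma_E^2+q\|G\|_2^2$.

**(E3).** For all small $\delta$ we have $e(\delta)<\infty$, so $E_t(\delta)/q_t\to0$. Dividing (12) by $q_t$ gives $\|\theta\|_2^2/s_t^2\to I(\delta)$. The left side does not involve $\delta$. Hence the finite number $I(\delta)$ is the same for all such $\delta$, and it equals $\|G\|_2^2$.

**This completes the proof of the theorem.** ∎

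## 4. Complement: the edge constant of a convex region

Condition (EE) is an assumption in [LR], checked there in one example on a square. Surgailis [Su] computes the constant for planar rectangles. For continuous-parameter moving averages, Spodarev [Sp, Theorem 7.10] treats convex bodies by a covariogram computation. The expansion $\theta=\sum_k\alpha(k)\Delta_k$ gives a lattice counterpart.

For $k\ne0$, let $\pi_k$ be the orthogonal projection onto $k^\perp$. Put $p(k)=|k|\operatorname{vol}_{d-1}(\pi_kR)$ and $p(0)=0$.

**Proposition.** Let $d\ge2$, and let $R$ be convex and contain 0. Suppose that $A=0$ and $\sum_k|k|^{1/2}|\alpha(k)|<\infty$. Then $X/t^{(d-1)/2}\Rightarrow\mathcal N(0,\sigma_E^2)$, where
$$\sigma_E^2=\sum_{k,l}\alpha(k)\alpha(l)\,[\,p(k)+p(l)-p(k-l)\,]\in[0,\infty).$$
If (C1) holds with $\beta>d+\frac12$, the summability assumption is automatic, and (EE) holds with this constant.

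*Proof.* Put $\Delta_k=\chi(\cdot+k)-\chi$ and $V_t(k)=\|\Delta_k\|_2^2=\|\Delta_k\|_1$. Fix $k\ne0$. By convexity, a coset of $\mathbb Zk$ that meets $D$ does so in a run of consecutive points. So $V_t(k)$ is twice the number of cosets that meet $D$.

Each such coset projects into $t\pi_kR$. Conversely, choose $c>0$ with $k\in cR$. If a coset projects into $(t-c)\pi_kR$, its line contains a point $z\in(t-c)R$. The segment $[z,z+k]$ then lies in $tR$ and contains a point of the coset.

Let $n$ be the greatest common divisor of the coordinates of $k$. The lattice $\pi_k\mathbb Z^d$ has covolume $n/|k|$, and exactly $n$ cosets project to each of its points. Counting its points in $t\pi_kR$ and in $(t-c)\pi_kR$ gives
$$t^{1-d}V_t(k)\to2p(k).$$

The function $V_t$ is even and subadditive. The limit above for the coordinate vectors therefore gives $V_t(k)\le C|k|t^{d-1}$ for all $k$. Now
$$\|\theta\|_2^2=\sum_{k,l}\alpha(k)\alpha(l)\langle\Delta_k,\Delta_l\rangle,\qquad 2\langle\Delta_k,\Delta_l\rangle=V_t(k)+V_t(l)-V_t(k-l),$$
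and $|\langle\Delta_k,\Delta_l\rangle|\le Ct^{d-1}|k|^{1/2}|l|^{1/2}$ by Cauchy–Schwarz. Dominated convergence gives $t^{1-d}\|\theta\|_2^2\to\sigma_E^2$, and Lemma 1 gives the limit law.

If $\beta>d+\frac12$, the summability follows from (5). Condition (EE) then follows from (12), because $q_tF_t(\delta)\to0$. ∎
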